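\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\D}{{\rm d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\Large\bf Regular and strongly coupled stealth solutions\\[2mm] in mimetic gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\hrule\vspace{0.4cm}
\begin{abstract}
We determine when the stealth branch $\bar\lambda=0$ of the theories $S=\int\D^4x\sqrt{-g}\,(R/2+\lambda C[g,\Psi]+{\cal L}_{\rm m})$ has a regular perturbative limit. It was recently argued that this limit may be strongly coupled. We give a necessary and sufficient condition for all constraints that fix the conformal factor of the metric and contain none of its derivatives, with arbitrary tensor or gauge fields $\Psi$ and any number of derivatives acting on them. The branch is regular exactly when $C=0$ is locally equivalent to $g^{\mu\nu}u_\mu u_\nu=\pm1$ with $u[\Psi]$ an identically closed one-form, or to $\sqrt{-g}=W[\Psi]$ with $W$ a null Lagrangian. These are the constraints of mimetic dust and of unimodular gravity, and their perturbation theory is unobstructed at every order. In contrast, no stealth solution of the Abelian or non-Abelian gauge-field models is regular: either the multiplier cannot be excited at linear order, or some linear perturbations do not extend to second order. We exhibit such perturbations on the stealth Schwarzschild black hole. When the mimetic stress tensor is invertible and not pure trace, a generic stealth solution has no nearby solution with $\lambda\neq0$. For constraints containing derivatives of the metric, we obtain an algebraic sufficient condition for the failure of regularity.
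\end{abstract}
\hrule

\section{Introduction}\label{sec:intro}

General relativity (GR) agrees with observations in the solar system and near compact objects, while dark matter and dark energy continue to motivate theories with additional fields \cite{Joyce,Koyama}. Any such theory needs a regime in which it is close to GR. Stealth solutions, where the additional fields have nontrivial profiles on an exact GR geometry, are natural candidates. They are useful only if perturbation theory correctly describes the solutions near them.

In mimetic gravity \cite{CM,Golovnev} the additional sector enters through a constraint. Following Ref.~\cite{Fragility}, we take\footnote{The signature is $-+++$ and $8\pi G=1$.}
\begin{equation}\label{action}
S=\int\D^4x\sqrt{-g}\left[\frac12R+\lambda\,C[g,\Psi]+{\cal L}_{\rm m}[g,\Xi]\right],
\end{equation}
where $\lambda$ is a Lagrange multiplier, $\Xi$ is ordinary matter, and $C$ is a scalar built from the metric, some fields $\Psi$, and finitely many derivatives. The original model has $C=g^{\mu\nu}\partial_\mu\phi\partial_\nu\phi+\eta$ with $\eta=\pm1$. Other constraints involve vectors \cite{Barvinsky,Chaichian}, gauge fields \cite{GaugeMimetic,SU2,GJP} or several scalars \cite{Multi}, or reproduce unimodular gravity \cite{HT,JV,Axionic}.

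A GR solution together with a profile obeying $C=0$ solves the theory with $\bar\lambda=0$, where a bar marks a background quantity. Allahyari et al.~\cite{Fragility} observed that part of the quadratic action is lost on this branch. They concluded that the limit $\bar\lambda\to0$ may be non-uniform and strongly coupled, provided that the lost terms act on a physical mode once the constraints are solved. Whether this happens was left open for each choice of $C$. The closest earlier calculation known to us is the Hamiltonian analysis of generalized unimodular gravity \cite{GUMG}. There the theory splits into a GR branch and a fluid branch with different numbers of degrees of freedom, and the unimodular case is an exception. The algebraic types of mimetic stress tensors were recently studied in \cite{Disformal}. The link between strong coupling and accidental symmetries of a quadratic action is known from massive and $R^2$ gravity \cite{DR,Golovnev2,Karananas}. We make it precise through the notion of linearization stability \cite{FM,Moncrief}.

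Our main result answers the question for all constraints that fix the conformal factor of the metric and contain none of its derivatives. This class contains every constraint written out in \cite{Fragility}. Within it, the stealth branch is regular if and only if $C$ is locally a non-vanishing multiple of one of
\begin{align}
C_{\rm dust}&=g^{\mu\nu}u_\mu[\Psi]\,u_\nu[\Psi]+\eta\,, & \D u[\Psi]&\equiv0\,,\label{dust}\\
C_{\rm vac}&=W[\Psi]/\sqrt{-g}-1\,, & {\cal E}_\Psi(W)&\equiv0\,.\label{vac}
\end{align}
Here the one-form $u$ and the density $W$ are built from $\Psi$ and its derivatives without the metric, and ${\cal E}_\Psi$ is the Euler-Lagrange operator. Thus the only sources that can be mimicked with a regular GR limit are irrotational dust (or its spacelike version) and vacuum energy. In particular, the obstruction is absent in the scalar model, which was the main example of \cite{Fragility}, whereas no stealth solution of the gauge-field models is regular.

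In Sec.~\ref{sec:stealth} we show that stealth profiles exist locally on every GR geometry. In Sec.~\ref{sec:example} we illustrate the obstruction on a black hole. Sec.~\ref{sec:pert} defines regularity and gives a test valid for general $C$. Sec.~\ref{sec:class} proves the classification and applies it to known models, and Sec.~\ref{sec:summary} summarizes. Two analytic arguments are given in the appendices.

\section{Stealth solutions and their existence}\label{sec:stealth}

All fields are smooth and all statements are local. The fields $\Psi$ may be any finite collection of tensors, tensor densities and gauge potentials. We write $\Psi^{(k)}$ for $\Psi$ together with its partial derivatives up to the highest order $k$ that occurs in the smooth function $C$.

\subsection{Field equations}

Define the linearized constraint operator by
\begin{equation}
L\psi=\frac{\D}{\D s}C[g,\Psi+s\psi]\Big|_{s=0}\,,
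\end{equation}
and let $L^*$ be its adjoint with respect to $\sqrt{-g}\,\D^4x$. The field equations are the matter equation together with
\begin{equation}\label{eom}
G_{\mu\nu}=T^{\rm m}_{\mu\nu}+T^{\rm c}_{\mu\nu}\,,\qquad L^*\lambda=0\,,\qquad C=0\,.
\end{equation}
The stress tensor $T^{\rm c}_{\mu\nu}$ of the constrained sector is linear in $\lambda$ and its derivatives. A \emph{stealth solution} is a solution with $\lambda=0$.

We call $C$ \emph{algebraic} if it contains no derivatives of the metric and
\begin{equation}\label{cdef}
c_{\mu\nu}\equiv\frac{\partial C}{\partial g^{\mu\nu}}\qquad\text{satisfies}\qquad g^{\mu\nu}c_{\mu\nu}\neq0\quad\text{on }C=0\,.
\end{equation}
The trace condition says that the constraint fixes the conformal factor.\footnote{We use it only to exclude a null $u_\mu$ in Sec.~\ref{sec:nec}. Everywhere else $c_{\mu\nu}\neq0$ suffices.} For algebraic constraints, $T^{\rm c}_{\mu\nu}=-2\lambda c_{\mu\nu}$ on shell.

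\subsection{Existence of profiles}

Let $C$ be algebraic. To treat all field contents together, we deform $\Psi$ by a diffeomorphism $f$ at fixed metric, as in the St\"uckelberg construction. Covariance gives
\begin{equation}\label{Chat}
\hat C[f](y)\equiv C[g,f^*\Psi](y)=C\Big(g^{\mu\nu}(y)\,\partial_\mu f^\alpha\partial_\nu f^\beta,\ \Psi^{(k)}(f(y))\Big)\,.
\end{equation}
This is a first-order constraint on four functions $f^\alpha$, whatever $\Psi$ and $k$ are. If $C[g,\Psi]=0$, its linearization at $f={\rm id}$ is
\begin{equation}\label{P}
P\zeta\equiv L({\cal L}_\zeta\Psi)=2c^{\mu\nu}\nabla_\mu\zeta_\nu\,,
\end{equation}
where ${\cal L}_\zeta$ is the Lie derivative. Hence $L^*\lambda=0$ implies $P^*\lambda=0$, which is the conservation law
\begin{equation}\label{cons}
\nabla^\mu(\lambda c_{\mu\nu})=0\,.
\end{equation}

\begin{lemma}\label{lem:exist}
Let $C$ be algebraic.
\begin{enumerate}
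\item[(a)] Let $\Psi$ be any field near a point $x$, and let $g_0$ be any Lorentzian metric at $x$ with $C(g_0,\Psi^{(k)}(x))=0$. Given a point $p$ of any spacetime, there is a metric $g$ near $x$, isometric to a neighborhood of $p$, with $g(x)=g_0$ and $C[g,\Psi]=0$.
\item[(b)] At a solution of $C=0$, the operators $P$ and $L$ map smooth fields on $U$ onto $C^\infty(U)$, for arbitrarily small neighborhoods $U$ of $x$.
\item[(c)] Every $\zeta$ with $P\zeta=0$ is tangent, near $x$, to a smooth family $f_s$ with $f_0={\rm id}$ and $\hat C[f_s]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use coordinates in which $p=x=0$ and the given spacetime metric $\bar g$ equals $g_0$ at the origin. Choose a constant vector $v$ with $c_{\mu\nu}v^\nu\neq0$ there, and put $f=y+\tau(y)v$ in \eqref{Chat}, with metric $\bar g$. Then $\hat C=0$ is a scalar first-order equation for $\tau$, with $\partial\hat C/\partial(\partial_\mu\tau)=2c^\mu{}_\nu v^\nu\neq0$ at the origin. Prescribe $\tau=0$ on a hyperplane through the origin transverse to this vector. The method of characteristics gives a local solution with $\D\tau(0)=0$. The metric $g=f_*\bar g$ proves (a).

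The map $\tau\mapsto P(\tau v)$ is a transport operator along the same nonzero vector field, so it is onto on a flow box. With \eqref{P}, this proves (b).

For (c), solve in the same way with $f_s=y+s\zeta+\tau_sv$. The solution is smooth in $s$ and has $\tau_0=0$. Its derivative $\dot\tau$ at $s=0$ obeys $P(\dot\tau v)=0$ with zero data, so $\dot\tau=0$.
\end{proof}

Part (a) shows that the existence of a stealth profile, a hypothesis in \cite{Fragility}, is locally automatic whenever $C$ has a zero. It will also let us test an arbitrary field $\Psi$ on one fixed GR geometry.

\section{Example: Abelian gauge field}\label{sec:example}

Take $C=X_{\mu\nu}X^{\mu\nu}+1$ with $X_{\mu\nu}=\partial_\mu X_\nu-\partial_\nu X_\mu$, and no matter. The field equations are
\begin{equation}\label{eomX}
G_{\mu\nu}=-4\lambda X_{\mu\alpha}X_\nu{}^\alpha\,,\qquad\nabla_\mu(\lambda X^{\mu\nu})=0\,,\qquad X_{\mu\nu}X^{\mu\nu}=-1\,.
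\end{equation}
They have the exact solutions \cite{GJP}
\begin{equation}\label{family}
\begin{gathered}
\D s^2=-F\,\D t^2+F^{-1}\D r^2+r^2\D\Omega^2\,,\qquad F=1-\varepsilon-\frac{2M}{r}\,,\\
X_{tr}=\frac1{\sqrt2}\,,\qquad\lambda=-\frac{\varepsilon}{2r^2}\,,
\end{gathered}
\end{equation}
whose metric is that of Letelier's string cloud \cite{Letelier}. At $\varepsilon=0$ this is a stealth Schwarzschild black hole.

On the stealth background, consider the axial perturbation
\begin{equation}\label{axial}
\delta X_A=\Phi(t,r)\,\epsilon_A{}^B\partial_BY_{jm}\,,\qquad j\geq1\,,
\end{equation}
where $A,B$ are indices on the unit sphere and all other perturbations vanish. Since $\delta X_{tr}=0$, it solves the linearized equations for an \emph{arbitrary} function $\Phi$. So does its sum with the tangent to \eqref{family}. If this sum extends to second order, the second equation in \eqref{eomX} requires
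\begin{equation}
\nabla_\mu\big(\ell\,\delta X^{\mu\nu}+\ell_2\bar X^{\mu\nu}\big)=0\,,\qquad\ell=-\frac1{2r^2}\,,
\end{equation}
for some function $\ell_2$. Here we have subtracted the equation obeyed by \eqref{family} itself. The function $\ell_2$ drops out of the angular components, which give, with $F=1-2M/r$,
\begin{equation}\label{wave}
-\frac1F\,\partial_t^2\Phi+r^2\partial_r\!\left(\frac F{r^2}\,\partial_r\Phi\right)-\frac{j(j+1)}{r^2}\,\Phi=0\,.
\end{equation}
A wave equation therefore appears at second order for a field that is unconstrained at first order. For instance, no nonzero $\Phi$ of compact support in the exterior $(t,r)$ plane satisfies it.

The missing modes can be identified on any solution with $\bar\lambda\neq0$. Count $\delta\lambda$ as being of the same differential order as $\partial_\mu\delta X_\nu$ and $\partial_\rho\delta g_{\mu\nu}$. The metric perturbation then decouples from the principal part of the last two equations in \eqref{eomX}. For $(\delta X_\mu,\delta\lambda)=(a_\mu,il)\,e^{i\xi\cdot y}$, that part is
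\begin{equation}
\bar\lambda\big(\xi^2a^\nu-\xi^\nu\,\xi\cdot a\big)+l\,b^\nu=0\,,\qquad b\cdot a=0\,,\qquad b^\nu\equiv\xi_\mu\bar X^{\mu\nu}\,.
\end{equation}
One polarization has $\xi^2=0$. The other has $a=b$ and $l=-\bar\lambda\xi^2$, and requires $b^2=0$. In a frame where the electric and magnetic fields $E$ and $B$ are parallel, this reads
\begin{equation}\label{disp}
\omega^2=k_\parallel^2-\frac{B^2}{E^2}\,k_\perp^2\,,
\end{equation}
a limiting case of the optical cones of nonlinear electrodynamics \cite{Boillat,SPL}. For $B\neq0$, as on the non-stealth dyonic black holes of \cite{GJP}, this mode has a gradient instability whose rate is independent of $\bar\lambda$. The linearized equations at $\bar\lambda=0$ show no sign of it.

\section{Perturbations on the stealth branch}\label{sec:pert}

We return to a general $C$, which may contain derivatives of the metric. Expand around a stealth solution as
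\begin{equation}
g=\bar g+\varepsilon h+\cdots\,,\qquad\Psi=\bar\Psi+\varepsilon\psi+\cdots\,,\qquad\lambda=\varepsilon\ell+\varepsilon^2\ell_2+\cdots\,,
\end{equation}
and similarly for $\Xi$. From now on $L$ is evaluated on the background. We call the stealth solution \emph{regular} at $x$ if both of the following hold.
\begin{enumerate}
\item[(R1)] The linearized equations have a solution near $x$ with $\ell(x)\neq0$.
\item[(R2)] Every solution of the linearized equations near $x$ extends, on some neighborhood of $x$, to a solution through order $\varepsilon^2$.
\end{enumerate}
If (R1) fails, no family of solutions leaves the stealth branch at $x$ at first order. If (R2) fails, the linear theory contains perturbations that are not tangent to any family of exact solutions. This is the classical sense in which we use the term strong coupling.

\subsection{The multiplier equation}

For our positive results only, we need a mild assumption on ordinary matter.
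\begin{enumerate}
\item[(M)] The linearized Einstein-matter equations of GR can be solved locally for any source that obeys their Noether identities.
\end{enumerate}
It holds in vacuum, with a cosmological constant, and with a Maxwell field (Appendix~\ref{app:M}). It therefore covers all the black holes listed in \cite{Fragility}.

\begin{lemma}\label{lem:ext}
Assume {\rm(M)} and that $L$ is locally onto. Suppose the field equations hold modulo $\varepsilon^n$, with $n\geq1$. If the coefficient of $\varepsilon^n$ in $\lambda$ is chosen so that the $\Psi$ equation holds modulo $\varepsilon^{n+1}$, then all the equations can be solved near $x$ modulo $\varepsilon^{n+1}$.
\end{lemma}

\begin{proof}
Since $\bar\lambda=0$, the order-$n$ coefficients of $g$ and $\Psi$ affect $T^{\rm c}_{\mu\nu}$ and the $\Psi$ equation only at order $n+1$. Covariance of $\int\sqrt{-g}\,\lambda C$ expresses $\nabla^\mu T^{\rm c}_{\mu\nu}$ as a linear combination of the $\Psi$ equation, its derivatives, and $C\,\partial_\nu\lambda$. All these are $O(\varepsilon^{n+1})$, the last because $C=O(\varepsilon^n)$ and $\lambda=O(\varepsilon)$. The order-$n$ residual of the Einstein-matter equations therefore obeys the background Noether identities. By (M), it can be removed by choosing the order-$n$ coefficients of $g$ and $\Xi$. Finally, the order-$n$ part of $C=0$ prescribes $L$ of the order-$n$ coefficient of $\Psi$, and is solvable because $L$ is onto.
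\end{proof}

Thus only the $\Psi$ equation, regarded as an equation for the multiplier, can be obstructed. At first order it is $L^*\ell=0$. At second order it is
\begin{equation}\label{second}
L^*\ell_2+H\psi+Kh=0\,,\qquad\int\!\sqrt{-\bar g}\;\varphi\cdot H\psi\equiv\int\!\sqrt{-\bar g}\;\ell\,C''(\varphi,\psi)\,.
\end{equation}
Here $C''$ is the second variation of $C$ in $\Psi$, the field $\varphi$ has compact support, and $K$ is a linear operator whose form we will not need.

Any $\psi$ with $L\psi=0$ solves the linearized equations on its own, and can be added to any other linear solution. If a linear solution with multiplier $\ell$ extends to second order both before and after this addition, subtracting the two versions of \eqref{second} shows that
\begin{equation}\label{obstr}
L^*\ell_2+H\psi=0
\end{equation}
has a solution $\ell_2$.

The same equation controls the limit $\bar\lambda\to0$. Consider a smooth family of exact backgrounds with $\bar\lambda=\varepsilon\ell+\cdots$. Suppose they carry linear perturbations, smooth in $\varepsilon$, that reduce to $\psi$ at $\varepsilon=0$. Then $\delta\lambda=\varepsilon\ell_2+\cdots$, and the linearized $\Psi$ equation at order $\varepsilon$ is \eqref{obstr}. When \eqref{obstr} has no solution, the mode $\psi$ cannot be continued to $\bar\lambda\neq0$, and the limit is non-uniform.

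\subsection{A test for strong coupling}

At the point $x$, shift the $k$th derivatives of $\bar\Psi$ by $s\,\xi_{\mu_1}\cdots\xi_{\mu_k}v$, where $\xi$ is a covector and $v$ is a polarization. With everything else fixed, write
\begin{equation}\label{sigmaQ}
C=s\,\sigma(\xi)v+\tfrac12s^2Q(\xi,v)+O(s^3)\,.
\end{equation}
The linear form $\sigma(\xi)$ is the principal symbol of $L$. The quadratic form $Q$ is the leading part of the term that is multiplied by $\bar\lambda$ in the quadratic action.

\begin{theorem}\label{thm:test}
Suppose that $L$ is onto $C^\infty(U)$ for arbitrarily small neighborhoods $U$ of $x$, and that there are $\xi$ and $v$ with
\begin{equation}\label{test}
\sigma(\xi)\neq0\,,\qquad\sigma(\xi)v=0\,,\qquad Q(\xi,v)\neq0\,.
\end{equation}
Let $\ell$ be smooth on such a $U$, with $\ell(x)\neq0$. Then for all solutions of $L\psi=0$ on $U$ outside a meager set in the $C^\infty$ topology, Eq.~\eqref{obstr} has no solution on any neighborhood of $x$. In particular, the stealth solution is not regular at $x$.
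\end{theorem}

The first assertion is proved in Appendix~\ref{app:test}, without using covariance or the equation $L^*\ell=0$. The second follows because (R1) and (R2) together would make \eqref{obstr} solvable for every $\psi\in\ker L$.

If $\Psi$ is a single scalar, \eqref{test} can never hold. In that case $L^*$ is a scalar operator. Whenever $L$ and $L^*$ are locally onto and (M) holds, Lemma~\ref{lem:ext} shows that there is no obstruction at any order. An example outside the algebraic class is $C=\Box\phi-1$.

\section{Classification of regular stealth branches}\label{sec:class}

\begin{theorem}\label{thm:class}
Let $C$ be algebraic, and let ${\cal O}$ be an open part of the surface $C=0$ in the space of values of $(g^{\mu\nu},\Psi^{(k)})$.
\begin{enumerate}
\item[(i)] Fix any GR solution. Suppose that every stealth solution with this geometry is regular wherever its values lie in ${\cal O}$. Then, near each point of ${\cal O}$, $C$ is a non-vanishing multiple of \eqref{dust} or \eqref{vac}.
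\item[(ii)] Conversely, suppose that $C$ has this form and {\rm(M)} holds. Then all stealth solutions with values in ${\cal O}$ are regular, on every GR geometry. Each linear perturbation extends locally to any finite order. It can also be continued to any finite order along any smooth family of backgrounds through the stealth solution.
\end{enumerate}
\end{theorem}

\subsection{The allowed stress tensors}

We first apply Theorem~\ref{thm:test} to the constraint \eqref{Chat}. The shift $\partial_\mu f^\alpha=\delta^\alpha_\mu+s\,\xi_\mu v^\alpha$ changes the first argument of $C$ according to
\begin{equation}
g^{\alpha\beta}\to g^{\alpha\beta}+s\,t^{\alpha\beta}+s^2\xi^2v^\alpha v^\beta\,,\qquad t^{\alpha\beta}\equiv\xi^\alpha v^\beta+v^\alpha\xi^\beta\,.
\end{equation}
Let $C_{gg}$ be the second derivative of $C$ with respect to $g^{\mu\nu}$, and write $c(\xi,v)=c_{\mu\nu}\xi^\mu v^\nu$. The forms \eqref{sigmaQ} for $\hat C$ are then
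\begin{equation}\label{Qhat}
\hat\sigma(\xi)v=2c(\xi,v)\,,\qquad\hat Q(\xi,v)=C_{gg}(t,t)+2\xi^2c(v,v)\,.
\end{equation}

\begin{proposition}\label{prop:stress}
Let $C$ be algebraic. If a stealth solution is regular at $x$, then at $x$
\begin{equation}\label{Qzero}
\hat Q(\xi,v)=0\qquad\text{whenever}\qquad c(\xi,v)=0\,,\quad c_{\mu\nu}\xi^\nu\neq0\,.
\end{equation}
Condition \eqref{Qzero} implies that $c_{\mu\nu}$ has rank one or is proportional to $g_{\mu\nu}$.
\end{proposition}

\begin{proof}
Take $\ell$ from (R1), and let $\hat H$ be the operator defined as in \eqref{second} with $\hat C$ in place of $C$. If \eqref{Qzero} fails, Lemma~\ref{lem:exist}(b) and Theorem~\ref{thm:test} give a $\zeta$ with $P\zeta=0$ for which
\begin{equation}\label{obstrhat}
P^*\ell_2+\hat H\zeta=0
\end{equation}
has no solution near $x$. The field $\psi={\cal L}_\zeta\bar\Psi$ obeys $L\psi=0$, so by (R2) Eq.~\eqref{obstr} has a solution. Pair it with $\varphi={\cal L}_{\zeta'}\bar\Psi$, where $\zeta'$ has compact support. By the chain rule, $\hat C''(\zeta',\zeta)-C''(\varphi,\psi)$ is $L$ applied to a field of compact support. Its integral against $\ell$ vanishes because $L^*\ell=0$. The pairing therefore gives \eqref{obstrhat}, a contradiction.

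Now assume \eqref{Qzero} and that $c$ has rank at least two. The key point is that the first term of $\hat Q$ is symmetric under $\xi\leftrightarrow v$, while the second is not. If $c(\xi,v)=0$ and neither vector lies in $\ker c$, then \eqref{Qzero} applies in both orders. Subtracting gives
\begin{equation}\label{swap}
\xi^2\,c(v,v)=v^2\,c(\xi,\xi)\,.
\end{equation}
Fix $\xi\notin\ker c$ with $\xi^2\neq0$, and set $\kappa(\xi)=c(\xi,\xi)/\xi^2$. The vectors $v$ with $c(\xi,v)=0$ form a three-dimensional space. Since $\ker c$ has dimension at most two, \eqref{swap} holds on this whole space by continuity. Thus the quadratic form $c-\kappa(\xi)g$ vanishes on a three-dimensional subspace, which in four dimensions forces $\det(c-\kappa(\xi)g)=0$. The continuous function $\kappa$ takes finitely many values and is therefore locally constant. Hence $c(\xi,\xi)=\kappa\xi^2$ on an open set, and $c=\kappa g$.
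\end{proof}

This is a pointwise statement about a single background. If the constrained sector would source any other kind of stress tensor at $x$, that background is not regular there.

\subsection{Necessity of the two forms}\label{sec:nec}

We now prove Theorem~\ref{thm:class}(i). By Lemma~\ref{lem:exist}(a), every point of ${\cal O}$ is attained by a stealth solution with the given geometry. So Proposition~\ref{prop:stress} holds throughout ${\cal O}$. Its two alternatives are closed and disjoint conditions, hence only one occurs near a given point. We work in a small neighborhood of that point. Let ${\cal S}$ be the connected hypersurface of inverse metrics on which $C=0$ at fixed $\Psi^{(k)}$.

\paragraph{Pure trace.} If $c_{\mu\nu}\propto g_{\mu\nu}$, then $g_{\mu\nu}\,\D g^{\mu\nu}=0$ along ${\cal S}$, so the determinant is constant on ${\cal S}$. The constraint is therefore $\sqrt{-g}=W(\Psi^{(k)})$, and covariance makes $W$ a density. Two smooth functions with the same zero set and non-vanishing gradients differ by a non-vanishing smooth factor. We absorb this factor into $\lambda$, which does not affect regularity, and take $C=W/\sqrt{-g}-1$.

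Let $\Psi$ be any field with values in the neighborhood. Lemma~\ref{lem:exist}(a) makes it part of a stealth solution, and (R1) supplies $\ell$ with $L^*\ell=0$ and $\ell(x)\neq0$. Since $c_{\mu\nu}=g_{\mu\nu}/2$, Eq.~\eqref{cons} says that $\ell$ is constant. Then $L^*\ell=0$ becomes ${\cal E}_\Psi(W)=0$. As $\Psi$ was arbitrary, we obtain \eqref{vac}.

\paragraph{Rank one.} Write $c_{\mu\nu}=\pm u_\mu u_\nu$, where $u$ may so far depend on the metric. The tangent vectors to ${\cal S}$ are the symmetric tensors $t$ with $t^{\mu\nu}u_\mu u_\nu=0$. For two such tensors, differentiating $c$ along $t$ gives
\begin{equation}
C_{gg}(t,t')=\pm2\,t'^{\mu\nu}u_\mu\,\partial_tu_\nu\,.
\end{equation}
This depends on $t'$ only through the vector $t'^{\mu\nu}u_\mu$, which is orthogonal to $u$. By symmetry of $C_{gg}$, the same is true for $t$.

Every vector $v$ orthogonal to $u$ arises in this way from $t^{\mu\nu}=\xi^\mu v^\nu+v^\mu\xi^\nu$ with $\xi\cdot u=1$. For this pair $c(\xi,v)=c(v,v)=0$, so \eqref{Qhat} and \eqref{Qzero} give $C_{gg}(t,t)=0$. Hence $C_{gg}$ vanishes on the whole tangent space. The hypersurface ${\cal S}$ has zero second fundamental form and is part of a hyperplane $g^{\mu\nu}u_\mu u_\nu={\rm const}$, where $u$ is now independent of the metric. The constant is nonzero by \eqref{cdef}, and we normalize it to $-\eta$. This fixes $u(\Psi^{(k)})$ up to a sign, so $u$ transforms as a one-form. After rescaling $\lambda$, we have $C=g^{\mu\nu}u_\mu u_\nu+\eta$.

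It remains to show that $u$ is closed. Take any field $\Psi$ with values in the neighborhood, and any $g_0\in{\cal S}$ at $x$. Lemma~\ref{lem:exist}(a), (R1) and \eqref{cons} give $\nabla^\mu(\ell u_\mu u_\nu)=0$ with $\ell(x)\neq0$. Because $u$ has constant nonzero norm, the components of this equation along and orthogonal to $u$ are
\begin{equation}\label{geod}
\nabla^\mu(\ell u_\mu)=0\,,\qquad\ell\,u^\mu(\partial_\mu u_\nu-\partial_\nu u_\mu)=0\,.
\end{equation}
The two-form $\D u$ at $x$ does not depend on $g_0$. As $g_0$ ranges over ${\cal S}$, the vector $u^\mu=g_0^{\mu\nu}u_\nu$ ranges over an open part of the affine hyperplane $V^\mu u_\mu=-\eta$. Such vectors span the tangent space at $x$. Hence $\D u=0$ for every $\Psi$, which is \eqref{dust}.

\subsection{Sufficiency}

For Theorem~\ref{thm:class}(ii), we again absorb the non-vanishing factor into $\lambda$. By Lemmas~\ref{lem:exist}(b) and~\ref{lem:ext}, we only need to solve the $\Psi$ equation at each order.

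For \eqref{vac}, any constant $\lambda$ solves it identically. The choice $\ell=1$ gives (R1). Every linear perturbation has constant $\ell$ by \eqref{cons}, so we may set all higher coefficients of $\lambda$ to zero.

For \eqref{dust}, let $\varphi$ be a variation of $\Psi$ with compact support in a small ball. The induced variation of $u$ is closed and has compact support. It therefore equals $\D\chi$ for a compactly supported function $\chi$, which depends smoothly on any parameters in $\Psi$. For arbitrary off-shell fields,
\begin{equation}
\delta_\varphi\!\int\!\sqrt{-g}\,\lambda\,C_{\rm dust}=-2\int\!\sqrt{-g}\,\chi\,\nabla^\mu(\lambda u_\mu)\,.
\end{equation}
The $\Psi$ equation thus holds to any order to which $\nabla^\mu(\lambda u_\mu)=0$ holds. Every linear perturbation satisfies the latter equation at first order, by \eqref{geod}. At order $n$ it is a transport equation along $\bar u^\mu\neq0$ for the $n$th coefficient of $\lambda$, with a source fixed by lower orders. It is always solvable. At first order we may choose $\ell(x)=1$, which gives (R1).

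Finally, let a family of exact backgrounds be parametrized by $\varepsilon$, and let $s$ be the amplitude of a perturbation. The same recursion, applied to the coefficients of $s\varepsilon^n$, continues the perturbation along the family. This completes the proof of Theorem~\ref{thm:class}.

\subsection{Isolated stealth solutions}

When $c_{\mu\nu}$ is invertible we can go beyond perturbation theory. On any exact solution, \eqref{cons} is equivalent to
\begin{equation}\label{theta}
\partial_\mu\lambda=\lambda\,\theta_\mu\,,\qquad\theta_\mu\equiv-(c^{-1})_\mu{}^\nu\,\nabla^\rho c_{\rho\nu}\,.
\end{equation}
Integrating along curves shows that on a connected region either $\lambda\equiv0$ or $\lambda$ has no zeros. In the second case $\theta=\D\ln|\lambda|$, so $\D\theta\equiv0$.

We therefore call a stealth solution \emph{isolated} if $\D\theta\neq0$ at some point. This is an open condition on $(g,\Psi^{(k)})$ in the $C^2$ topology. Every exact solution whose metric and profile are sufficiently close to an isolated one has $\lambda\equiv0$. No limit $\bar\lambda\to0$ reaches it.

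\begin{proposition}\label{prop:iso}
Let $C$ be algebraic, and consider a stealth solution for which $c_{\mu\nu}(x)$ is invertible and not proportional to $g_{\mu\nu}$. On every sufficiently small ball around $x$, it is a $C^\infty$ limit of isolated stealth solutions with the same metric.
\end{proposition}

\begin{proof}
If $\D\theta$ is nonzero at points arbitrarily close to $x$, the solution is itself isolated. Otherwise $\theta=\D\ln\ell$ near $x$, for some $\ell>0$. By the second part of Proposition~\ref{prop:stress}, condition \eqref{Qzero} fails. Theorem~\ref{thm:test} then gives a $\zeta\in\ker P$ for which \eqref{obstrhat} has no solution near $x$. Let $f_s$ be the family of Lemma~\ref{lem:exist}(c), let $\theta_s$ be the one-form \eqref{theta} of the profile $f_s^*\bar\Psi$, and put $\dot\theta=\partial_s\theta_s|_{s=0}$.

Suppose that $\dot\theta=\D q$ on some ball around $x$. Then $\ell e^{sq}$ satisfies \eqref{cons} for the profile $f_s^*\bar\Psi$, up to $O(s^2)$. Up to an invertible matrix, \eqref{cons} is the Euler-Lagrange equation of $\int\sqrt{-\bar g}\,\lambda\,\hat C[f]$ at $f=f_s$. Differentiating in $s$ gives $P^*(\ell q)+\hat H\zeta=0$, a contradiction. Hence $\D\theta_s=s\,\D\dot\theta+O(s^2)$ is not identically zero on the ball for small $s\neq0$.
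\end{proof}

The isolated solutions are thus locally open and dense. For the Abelian gauge field, $c^\mu{}_\nu$ has the double eigenvalues $-2E^2$ and $2B^2$, so Proposition~\ref{prop:iso} applies wherever $EB\neq0$.

\subsection{Known models}

Table~\ref{tab} collects the consequences for models in the literature. The first three rows are instances of \eqref{dust} and \eqref{vac}; in the second, the field is the density $\sqrt{-g}\,V^\mu$. In the fourth row, the $\Psi$ equation is $\lambda X^\mu=0$.

For gauge fields we can use Theorem~\ref{thm:test} directly, since $L$ is onto by Lemma~\ref{lem:exist}(b). We have
\begin{equation}
\sigma(\xi)v=4\bar X^{a\,\mu\nu}\xi_\mu v^a_\nu\,,\qquad Q(\xi,v)=4\big[\xi^2\,v^a\!\cdot v^a-(\xi\cdot v^a)(\xi\cdot v^a)\big]\,.
\end{equation}
For generic $\xi$, the form $\sigma(\xi)$ is nonzero and $Q$ has rank $3\dim G\geq3$, where $G$ is the gauge group. A quadratic form that vanishes on a hyperplane has rank at most two, so \eqref{test} holds at every point of every stealth solution. This includes all the Abelian and $SU(2)$ stealth black holes of \cite{GJP}. For two or more scalars with a positive definite field-space metric $G_{ab}$, the form $Q=2\xi^2G_{ab}v^av^b$ is definite for $\xi^2\neq0$, and \eqref{test} holds again.

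\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|}
\hline
{\bf Constraint} $C$ & {\bf Refs.} & {\bf Stealth solutions}\\
\hline
$g^{\mu\nu}\partial_\mu\phi\partial_\nu\phi+\eta$ & \cite{CM,Golovnev} & always regular\\
$\nabla_\mu V^\mu-1$ & \cite{HT,JV} & always regular\\
$X^a_{\mu\nu}\tilde X^{a\,\mu\nu}-1$ & \cite{Axionic} & always regular\\
$X_\mu X^\mu+\eta$ & \cite{Barvinsky,Chaichian} & $\lambda\equiv0$ on all solutions\\
$X^a_{\mu\nu}X^{a\,\mu\nu}+\eta$ & \cite{GaugeMimetic,SU2,GJP} & never regular\\
$G_{ab}\,g^{\mu\nu}\partial_\mu\phi^a\partial_\nu\phi^b+\eta$ & \cite{Multi} & never regular\\
\hline
\end{tabular}
\caption{Stealth branches of the action \eqref{action}, with no further kinetic terms for $\Psi$. A tilde denotes the Hodge dual, and the first three rows assume (M).}
\label{tab}
\end{table}

Generalized unimodular gravity, written with four St\"uckelberg scalars, sources a perfect fluid. By Proposition~\ref{prop:stress}, its GR branch is not regular where the equation of state differs from $p=0$ and $p=-\rho$. This is consistent with the bifurcation found in \cite{GUMG}.

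\section{Summary and conclusions}\label{sec:summary}

We have decided when the stealth branch of \eqref{action} is perturbatively regular, for all constraints that fix the conformal factor of the metric and contain none of its derivatives. The mechanism is the equation for the multiplier. At second order it imposes field equations on perturbations that the linear theory leaves arbitrary, unless the constraint is very special. General covariance reduces this question to the algebraic identity \eqref{swap}, which leaves only a rank-one or a pure-trace stress tensor. The requirement that the multiplier can be excited then selects the forms \eqref{dust} and \eqref{vac}.

The disappearance of the terms proportional to $\bar\lambda$ therefore causes no obstruction in the scalar model. This agrees with the well-posedness of the Einstein-dust equations when the density is allowed to vanish \cite{CBF}. In the gauge-field and multi-field models, the concern raised in \cite{Fragility} is realized on every stealth background where the multiplier can be excited at linear order.

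Our results are local and classical. The positive statement holds to every finite order, and we make no claim about convergence of the series, the formation of caustics, or a quantum cutoff. For constraints containing derivatives of the metric, Theorem~\ref{thm:test} gives a sufficient condition for the failure of regularity, but a full classification remains open. The example $C=\Box\phi-1$ shows that the list of regular constraints is longer there.

\appendix

\section{Unsolvability of the second-order equation}\label{app:test}

We prove the first assertion of Theorem~\ref{thm:test}. The method, a Baire category argument tested against high-frequency approximate solutions, is adapted from H\"ormander's treatment of equations without solutions \cite{Hormander}. We write $\langle\varphi,H\psi\rangle$ for the integral in \eqref{second}.

Let ${\cal K}$ be the Fr\'echet space of smooth solutions of $L\psi=0$ on $U$. Regard $\xi$ as constant in some coordinates. Take a ball $B$ around $x$, with closure in $U$, so small that $\sigma(\xi)\neq0$ on $B$. Extend $v$ smoothly with $\sigma(\xi)v=0$, and shrink $B$ so that $\ell\,Q(\xi,v)$ has a fixed sign. For each integer $n\geq1$, define
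\begin{equation}
{\cal K}_{B,n}=\Big\{\psi\in{\cal K}:\ |\langle\varphi,H\psi\rangle|\leq n\,\|L\varphi\|_{L^1}\ \text{ for all }\varphi\in C_c^\infty(B)\Big\}\,.
\end{equation}
If \eqref{obstr} has a smooth solution near $x$, then $\psi\in{\cal K}_{B,n}$ for some $n$ and some $B$ in a fixed sequence of shrinking balls. Each ${\cal K}_{B,n}$ is closed, so it suffices to show that it has empty interior.

Suppose it has an interior point. Being convex and symmetric, it then contains a neighborhood of zero. By homogeneity, there are a constant $A$, an integer $m$ and a compact set $Z$ with $\bar B\subset Z\subset U$ such that
\begin{equation}\label{est}
|\langle\varphi,H\psi\rangle|\leq A\,\|\psi\|_{C^m(Z)}\,\|L\varphi\|_{L^1}
\end{equation}
for all $\psi\in{\cal K}$ and $\varphi\in C_c^\infty(B)$. After enlarging $A$, this also holds for complex fields.

Since $L$ is onto, the open mapping theorem gives $A'$, $m'$ and a compact $Z'\subset U$ with the following property. Every $F\in C_c^\infty(B)$ equals $L\rho$ for some $\rho$ with
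\begin{equation}\label{open}
\|\rho\|_{C^{m+2k}(Z)}\leq A'\,\|F\|_{C^{m'}(Z')}\,,
\end{equation}
where we may assume $\bar B\subset Z'$.

Choose a nonzero real cutoff $\chi\in C_c^\infty(B)$, and set
\begin{equation}
\psi_\omega=e^{i\omega\,\xi\cdot y}\sum_{j=0}^J\omega^{-j}v_j(y)\,,\qquad v_0=\chi v\,.
\end{equation}
The term of order $\omega^k$ in $L\psi_\omega$ vanishes because $\sigma(\xi)v_0=0$. Cancelling the term of order $\omega^{k-j}$ requires $\sigma(\xi)v_j$ to equal a differential expression in $v_0,\dots,v_{j-1}$. Since $\sigma(\xi)\neq0$, this can be solved algebraically, with $v_j$ supported in the support of $\chi$. Then $\|L\psi_\omega\|_{C^{m'}}=O(\omega^{k-J-1+m'})$, and we fix $J$ so that this is $O(\omega^{-m-1})$.

By \eqref{open}, there is a $\rho_\omega$ with $L\rho_\omega=L\psi_\omega$ and $\|\rho_\omega\|_{C^{m+2k}(Z)}=O(\omega^{-m-1})$. Insert $\psi=\psi_\omega-\rho_\omega$ and $\varphi=\overline{\psi_\omega}$ in \eqref{est}. The right-hand side is $O(\omega^m\omega^{-m-1})$, and tends to zero as $\omega\to\infty$. On the left, $H$ has order at most $2k$, so
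\begin{equation}
\langle\varphi,H\psi\rangle=\omega^{2k}\int\!\sqrt{-\bar g}\,\chi^2\,\ell\,Q(\xi,v)+O(\omega^{2k-1})\,.
\end{equation}
The integral is nonzero, which is a contradiction. The solvable $\psi$ therefore form a meager set, whose complement is dense by Baire's theorem.

\section{Linearized GR with sources}\label{app:M}

On a globally hyperbolic vacuum spacetime with a noncompact Cauchy surface, the linearized Einstein equations have a smooth solution for every smooth divergence-free source \cite{Hintz}. The same holds with a cosmological constant. Applied to a small globally hyperbolic neighborhood of $x$, this gives (M). We recall the standard local argument, which also covers a Maxwell field.

Take a small spacelike ball through $x$, with induced metric $\gamma_{ij}$, derivative $D_i$, extrinsic curvature $K_{ij}$ and electric field $E_i$. Keep the spatial vector potential fixed, and set
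\begin{equation}
\delta\gamma_{ij}=\varphi\,\gamma_{ij}\,,\qquad\delta K_{ij}=D_iw_j+D_jw_i-\tfrac23\gamma_{ij}D^lw_l\,,\qquad\delta E_i=\partial_i\chi\,.
\end{equation}
The linearized Hamiltonian, momentum and Gauss constraints become a square second-order system for $(\varphi,w_i,\chi)$. Its principal part is block diagonal, consisting of two Laplacians and the conformal vector Laplacian. The system is elliptic, so it has local smooth solutions for any source.

Complete these data so that the linearized harmonic and Lorenz gauge conditions hold on the ball, and evolve them with the gauge-fixed linear wave equations. The Noether identities of the source imply that the gauge conditions obey a homogeneous wave system. Their initial time derivatives vanish because the constraints hold. The gauge conditions therefore hold near $x$, and the solution satisfies the original linearized equations.

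\end{document}
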